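\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ve}{\vec{\varepsilon}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Classification of 3-solitary waves]{Classification of 3-solitary waves up to exponentially small errors for the damped nonlinear Klein-Gordon equation}
\author{Claude}
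\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-|u|^{p-1}u=0,\qquad (t,x)\in\R\times\R^d,
\]
with $\alpha>0$, in every dimension and for every energy sub-critical $p>1$. We show that the centers of a 3-solitary wave approach a fixed line exponentially fast. Up to the symmetries and an exponentially small error, the solution is determined by one real parameter, and every value of this parameter occurs. We also find the exact rate of convergence to the sum of ground states. For any number $K\geq3$ of solitons, we prove that the distance between the convex hull of the positive centers and that of the negative centers tends to zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Let $\alpha>0$, $d\geq1$ and $f(u)=|u|^{p-1}u$, where
\[
1<p<\infty\ \text{ if } d\leq2,\qquad 1<p<\frac{d+2}{d-2}\ \text{ if } d\geq3.
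\]
The subject of this paper is the equation
\begin{equation}\label{DNKG}\tag{DNKG}
\partial_t^2u-\Delta u+2\alpha\partial_tu+u-f(u)=0
\end{equation}
for $\vec u=(u,\partial_tu)$ in $\cH=H^1(\R^d)\times L^2(\R^d)$. Its Cauchy theory is recalled in Lemma \ref{cauchy}. The energy $E(\vec u)=\frac12\|\vec u\|_{\cH}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}$ satisfies
\begin{equation}\label{energy}
\frac{d}{dt}E(\vec u)=-2\alpha\|\partial_tu\|_{L^2}^2.
\end{equation}
Changes of sign, time translations and isometries of $\R^d$ map solutions to solutions. We write $Q$ for the ground state, the positive radial $H^1$ solution of $-\Delta Q+Q=f(Q)$.

\subsection{Main result}

\begin{definition}
Let $K\geq2$. A solution on a half-line $[T_0,\infty)$ is a \emph{$K$-solitary wave} if there are signs $\sigma_k=\pm1$ and centers $z_k(t)\in\R^d$, $1\leq k\leq K$, such that, as $t\to\infty$,
\[
\ve=(\ep,\eta):=\Big(u-\sum_k\sigma_kQ(\cdot-z_k),\ \partial_tu\Big)\to0\ \text{ in }\cH,\qquad D:=\min_{j\neq k}|z_j-z_k|\to\infty.
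\]
\end{definition}

The definition fixes the centers only up to $o(1)$. As in \cite{IN,I2}, we remove this freedom for large $t$ by requiring
\begin{equation}\label{orth}
\la\eta+2\alpha\ep,\nabla Q(\cdot-z_k)\ra=0,\qquad 1\leq k\leq K.
\end{equation}

For $p>2$ and $d\leq5$, Ishizuka \cite{I2} proved that a 3-solitary wave has alternating signs, that $\|\ve\|_{\cH}\lesssim t^{-1}$, and that its centers move along a line according to a logarithmic law, with an error $O(\log\log t/\log t)$. Our first theorem removes the restrictions on $p$ and $d$ and turns this description into a classification. Set
\[
\varrho(t)=
\begin{cases}
t^{-1}&\text{if $p>2$, or if $p=2$ and $d\geq4$},\\
t^{-1}(\log\log t)^{1/2}&\text{if $p=2$ and $d=3$},\\
t^{-1}(\log t)^{(3-d)/4}&\text{if $p=2$ and $d\leq2$},\\
t^{-p/2}(\log t)^{-(p-1)(d-1)/4}&\text{if $1<p<2$}.
\end{cases}
\]

\begin{theorem}\label{main}
There are $\gamma>0$, $c_0\in\R$ and a function
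\begin{equation}\label{rstar}
r_*(t)=\log t-\frac{d-1}2\log\log t+c_0+O\Big(\frac{\log\log t}{\log t}\Big),
\end{equation}
all depending only on $d,p,\alpha$, with the following properties.
\begin{enumerate}
\item Let $\vec u$ be a 3-solitary wave. After relabeling, $\sigma_k=(-1)^k\sigma$ with $\sigma=\pm1$, and there are $z_\infty\in\R^d$, $\omega\in S^{d-1}$ and $\tau,a\in\R$ such that
\begin{equation}\label{expansion}
\begin{aligned}
z_2(t)&=z_\infty-(2a+o(1))t^{-3}\omega+O(e^{-\gamma t}),\\
z_{2\pm1}(t)&=z_\infty+\big\{\pm r_*(t+\tau)+(a+o(1))t^{-3}\big\}\omega+O(e^{-\gamma t}),
\end{aligned}
\end{equation}
where the terms $o(1)$ are scalars. The parameters $(\sigma,z_\infty,\omega,\tau,a)$ are unique up to $(\omega,a)\mapsto(-\omega,-a)$.
\item Two 3-solitary waves $\vec u,\vec v$ have the same parameters if and only if $\|\vec u(t)-\vec v(t)\|_{\cH}=O(e^{-\gamma t})$.
\item Every choice of parameters is attained by a 3-solitary wave that is axially symmetric about the line $z_\infty+\R\omega$.
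\item Every 3-solitary wave satisfies $\|\ve(t)\|_{\cH}\sim\varrho(t)$ for large $t$. No other choice of centers gives a smaller order.
\end{enumerate}
\end{theorem}

Thus, modulo exponentially small errors, the 3-solitary waves form a family with $2d+1$ parameters, and all of them are axially symmetric. Only the parameter $a$ does not come from a symmetry. By (4), the bound $t^{-1}$ of \cite{I2} is optimal for $p>2$ and false for $p<2$.

The alignment of three solitons is a case of a law that holds for any number of them.

\begin{theorem}\label{hull}
Let $K\geq3$. There are $\kappa,\gamma>0$, depending only on $d,p,\alpha,K$, such that every $K$-solitary wave has the following properties.
\begin{enumerate}
\item Both signs occur, and for large $t$
\[
\dist\big(\conv\{z_k(t):\sigma_k=1\},\ \conv\{z_k(t):\sigma_k=-1\}\big)\lesssim e^{-\kappa D(t)}.
\]
\item Assume that $K\leq5$, or that
\begin{equation}\label{loglaw}
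D(t)\geq\log t-\frac{d-1}2\log\log t-O(1).
\end{equation}
Then there is a fixed affine subspace $\Pi$ of dimension at most $K-2$ such that $\dist(z_k(t),\Pi)=O(e^{-\gamma t})$ for all $k$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) needs no assumption on the geometry or on the speed of separation, and it fails for $K=2$. Part (2) shows, for example, that the centers of every 4-solitary wave are coplanar up to $O(e^{-\gamma t})$. We do not know whether \eqref{loglaw} can be dropped from (2) when $K\geq6$, and we do not classify $K$-solitary waves for $K\geq4$.
\end{remark}

\subsection{Previous results}
The results in this paragraph all assume $p>2$ and $d\leq5$. C\^ote, Martel, Yuan and Zhao \cite{CMYZ} described the 2-solitary waves and showed that they form a Lipschitz manifold of codimension two. Ishizuka and Nakanishi \cite{IN} determined the dynamics near it. In dimension one, C\^ote, Martel and Yuan \cite{CMY} proved soliton resolution and constructed alternating $K$-solitary waves. C\^ote and Du \cite{CD} constructed symmetric examples in higher dimensions, including collinear ones, and excluded the case where all signs are equal. After \cite{I2}, Ishizuka showed that four solitons form a centered equilateral triangle \cite{I3}, a line or a rhombus \cite{I4}, with errors $O(\log\log t/\log t)$ or $o(1)$ in the positions. He also showed that in the plane one soliton cannot be accompanied by six or more of the opposite sign \cite{I5}.

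We use several ideas from these papers. The damped energy functionals, the estimation of the difference of two solutions, and the topological choice of the unstable modes follow \cite{CMYZ,CMY}. The sign of the interaction energy is exploited in \cite{CD,I2,I5}, and the moment of inertia in \cite{I4}.

There are two further ingredients. The first is a Lipschitz estimate, at each fixed time, for the error in the equation of the centers (Lemma \ref{compare}). Applied to a solution and its mirror images, it produces the exponentially small errors. The second is the observation that the equation of the centers becomes a cooperative system when $z_k$ is replaced by $\sigma_kz_k$. This change of signs is familiar in the theory of signed networks \cite{SAB}. We combine it with the classical maximum principle and Picone identity. Lemma \ref{five} uses the stress matrices of rigidity theory \cite{Co}.

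\subsection{Notation}
The bracket $\la\cdot,\cdot\ra$ is the $L^2$ or the Euclidean pairing, and $\cX=H^{1/2}\times H^{-1/2}$. We write $X\lesssim Y$ for $X\leq CY$, and $X\sim Y$ when $X\lesssim Y\lesssim X$. The letter $J$ denotes a time interval of length at most one, and $P_{>n}$ is the projection on frequencies above $n$. For $z\in(\R^d)^K$ we put $r_{jk}=|z_j-z_k|$ and
\begin{gather*}
Q_k=\sigma_kQ(\cdot-z_k),\qquad q_k=|Q_k|,\qquad S=\sum_kQ_k,\qquad N=f(S)-\sum_kf(Q_k),\\
V=\sum_kf'(Q_k),\qquad L_z=-\Delta+1-V.
\end{gather*}

\section{Basic properties of the ground state and of the flow}

\subsection{The ground state}
The following facts hold for all our $d$ and $p$; see \cite{Kw,CGNT}. We have $Q(x)=q(|x|)$ with $q$ decreasing, $|\partial^\beta Q|\lesssim Q$ for every $\beta$, and
\begin{equation}\label{qas}
(-1)^jq^{(j)}(r)=c_qr^{-\frac{d-1}2}e^{-r}(1+O(r^{-1})),\qquad j=0,1,2.
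\end{equation}
The operator $-\Delta+1-f'(Q)$ has a single negative eigenvalue $-\nu_0^2$, with a normalized radial eigenfunction $\phi$ satisfying $|\phi|\lesssim Q$. Its kernel is spanned by the $\partial_lQ$, and it is coercive on the orthogonal complement of these functions. Put $\phi_k=\phi(\cdot-z_k)$. A partition of unity gives, for large $D$,
\begin{equation}\label{coer}
\la L_zv,v\ra\geq c\|v\|_{H^1}^2-C\sum_k\big(\la v,\phi_k\ra^2+|\la v,\nabla Q_k\ra|^2\big).
\end{equation}

With $c_1=2\alpha\|\partial_1Q\|_{L^2}^2$, define
\[
\cG(|y|)=\frac1{c_1}\int Q^p(x)Q(x-y)\,dx,\qquad \cF=-\cG',\qquad W(z)=-\sum_{j<k}\sigma_j\sigma_k\cG(r_{jk}).
\]
Since $Q^pe^{|x|}$ decays exponentially, \eqref{qas} gives a constant $c_2>0$ such that
\begin{equation}\label{Fas}
\cG(r),\ \cF(r),\ -\cF'(r)=c_2r^{-\frac{d-1}2}e^{-r}(1+O(r^{-1})),\qquad |\cF''|\lesssim\cF.
\end{equation}
The size of the interaction in $L^2$ will be measured by
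\[
\rho(r)=\Big(\int_1^{r/2}q(s)^{2p-2}q(r-s)^2s^{\frac{d-1}2}ds\Big)^{1/2},\qquad r\geq4.
\]
By \eqref{qas}, we have $q\lesssim\rho$, $|\rho'|\lesssim\rho$ and
\begin{equation}\label{rhoas}
\rho(r)\sim
\begin{cases}
q(r)&(p>2),\\
q(r)\big(\int_1^rs^{-\frac{d-1}2}ds\big)^{1/2}&(p=2),\\
q(r)^{p/2}r^{-(p-1)(d-1)/4}&(p<2).
\end{cases}
\end{equation}
We fix $1<\theta<\theta_*:=\min(2,\frac{p+1}2)$ and write $\lambda=e^{-\theta D/2}$. Then
\[
\lambda^2=o(\cF(D)),\qquad \cF(D)\lesssim\rho(D)\lesssim\lambda.
\]

\begin{lemma}\label{inter}
Let $D$ be large, $\|v\|_{H^1}\leq1$ and $u=S+v$. Put
\[
R_k(z,v)=\Big\la f(u)-\sum_jf(Q_j)-f'(Q_k)(u-Q_k),\ \nabla Q_k\Big\ra.
\]
Then
\begin{gather}
\|N\|_{H^1}+\|\partial_zN\|_{L^2}\lesssim\rho(D),\label{N}\\
\|(f'(u)-f'(Q_k))\varphi\|_{H^{-1/2}}\lesssim\rho(D)+\|v\|_{H^1}\quad\text{if }|\varphi|\lesssim q_k,\label{lin}\\
|R_k|+|\partial_zR_k|\lesssim\lambda^2+\|v\|_{H^1}^2,\label{Rk}\\
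E(S,0)=KE(Q,0)+c_1W(z)+O(\lambda^2).\label{ES}
\end{gather}
\end{lemma}

\begin{proof}
For $s,h>0$ let $\Psi(s,h)=sh(s+h)^{p-2}$. This function is increasing and doubling in $h$, and $|s||f'(s+h)-f'(s)|\lesssim\Psi(|s|,|h|)$ for real $s,h$. With $\Theta=\sum_{j\neq k}\Psi(q_j,q_k)$, we get $|N|\lesssim\Theta$ and
\[
q_k|f'(u)-f'(Q_k)|\lesssim\Theta+|v|+|v|^{p-1}1_{|v|>1}.
\]
To estimate $\Theta$, consider two centers $0$ and $re_1$ and a point $x$ with $x_1\leq r/2$ and $|x|=s$. Then
\[
|x-re_1|\geq\max(r-s,r/2)+\tfrac12(s-x_1),\qquad \int_{|x|=s}e^{x_1-s}\lesssim(1+s)^{\frac{d-1}2}.
\]
Integrating $Q^{2p-2}Q(\cdot-re_1)^2$ over this half-space in polar coordinates, we find $\|\Theta\|_{L^2}\lesssim\rho(D)$. Since $\partial_{z_k}N=-(f'(S)-f'(Q_k))\nabla Q_k$ and $\nabla N=-\sum_k\partial_{z_k}N$, this proves \eqref{N}.

Next take $b=\frac{2d}{d+1}$, or $b=\frac32$ if $d=1$, so that $L^b\subset H^{-1/2}$. For $d\geq3$ we have $(p-1)b\leq\frac{2d}{d-2}$. Hence, in all dimensions,
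\begin{equation}\label{big}
\big\||v|^{p-1}1_{|v|>1}\big\|_{H^{-1/2}}\lesssim\|v\|_{H^1}^{2/b}\leq\|v\|_{H^1},
\end{equation}
and \eqref{lin} follows.

For \eqref{Rk}, differentiation under the integral shows that it suffices to integrate
\begin{equation}\label{three}
\begin{gathered}
q_k\Big|f(u)-\sum_jf(Q_j)-f'(Q_k)(u-Q_k)\Big|,\\
q_kq_l|f'(u)-f'(Q_k)-f'(Q_l)|\quad(l\neq k),\\
q_k^2|f'(u)-f'(Q_k)-f''(Q_k)(u-Q_k)|.
\end{gathered}
\end{equation}
At a given point, let $s_1=q_i$ be the largest of the $q_j$, let $s_2$ be the second largest, and let $h=s_2+|v|$. If $2Kh\geq s_1$, each expression is $O(h^{p+1})$. Otherwise $|u-Q_i|\leq Kh\leq s_1/2$, and Taylor's formula at $Q_i$ bounds each of them by $C(s_1^{p-1}h^2+s_1s_2^p)$, whether or not $i\in\{k,l\}$. In both cases they are bounded by
\[
C\big((s_1s_2)^{\theta_*}+v^2+|v|^{p+1}\big).
\]
As $\int(q_iq_j)^{\theta_*}\lesssim\lambda^2$ for $i\neq j$, we obtain \eqref{Rk}.

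In the same way,
\[
\frac1{p+1}\Big(|S|^{p+1}-\sum_kq_k^{p+1}\Big)=\sum_{j\neq k}f(Q_j)Q_k+O\big((s_1s_2)^{\theta_*}\big).
\]
Together with $\la Q_j,Q_k\ra_{H^1}=\la f(Q_j),Q_k\ra$, this gives \eqref{ES}.
\end{proof}

\subsection{The Cauchy problem}
Let $\ell=\frac{2(d+1)}{d-1}$, or $\ell=6$ if $d=1$, and let $\frac1m=1-\frac2\ell$. Let $\ell_1=\frac{2(d+1)}{d-2}$ if $d\geq3$, and let $\ell_1$ be a large finite number if $d\leq2$. Then $\ell_1>\max(2,(p-1)m)$. For a solution of $(\partial_t^2-\Delta+2\alpha\partial_t+1)w=g$ on $J\ni t_0$, the Strichartz estimates read
\begin{gather}
\|\vec w\|_{L^\infty\cX}+\|w\|_{L^\ell_{t,x}}\lesssim\|\vec w(t_0)\|_{\cX}+\|g\|_{L^1H^{-1/2}+L^{\ell'}_{t,x}},\label{S1}\\
\|\vec w\|_{L^\infty\cH}+\|w\|_{L^\ell B^{1/2}_{\ell,2}}+\|w\|_{L^{\ell_1}_{t,x}}\lesssim\|\vec w(t_0)\|_{\cH}+\|g\|_{L^1L^2+L^{\ell'}B^{1/2}_{\ell',2}}.\label{S2}
\end{gather}
See \cite{St,GV1,GV2}. The damping is absorbed as a forcing term, and for $d=1$ these are Sobolev inequalities. The free damped flow decays exponentially in $\cX$ and in $\cH$.

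\begin{lemma}\label{cauchy}
Equation \eqref{DNKG} is locally well-posed in $\cH$, in the class given by the left side of \eqref{S2}. The existence time depends only on the norm of the data, and \eqref{energy} holds. If $\|\vec u\|_{\cH}\leq M$ on $[0,T]$, then for $J\subset[0,T]$, $t\in[0,T]$ and $n\geq1$,
\begin{equation}\label{high}
\|u\|_{L^{\ell_1}(J\times\R^d)}\lesssim_M1,\qquad \|P_{>n}\vec u(t)\|_{\cH}\lesssim_Me^{-ct}+n^{-c}.
\end{equation}
\end{lemma}

\begin{proof}
This is the contraction argument of \cite{GV1}, which we recall for the sake of \eqref{high}. Write $f=f_1+f_2$, where $f_1$ is globally Lipschitz and $|f_2'(s)|\lesssim|s|^{p-1}1_{|s|>1}$. Let $u$ lie in a ball for the norm on the left of \eqref{S2}. Then $f_1(u)$ is bounded in $L^\infty H^1$.

Take $b<\ell$ close to $\ell$ and put $\frac1{m_1}=\frac1{\ell'}-\frac1b$, so that $(p-1)m_1\leq\ell_1$. Then $f_2'(u)$ is bounded in $L^{m_1}_{t,x}$. Interpolation between $L^\infty H^1$ and $L^\ell B^{1/2}_{\ell,2}$ gives $\|u(\cdot+h)-u\|_{L^b_{t,x}}\lesssim|J|^c|h|^{\frac12+c}$. By H\"older's inequality, the Littlewood--Paley piece of $f_2(u)$ at frequency $n\geq1$ is $O(|J|^cn^{-\frac12-c})$ in $L^{\ell'}_{t,x}$, and the low frequency piece is $O(|J|^c)$.

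For short $J$, the Duhamel map therefore preserves a suitable ball. By the same H\"older inequality, it is a contraction for the norm in \eqref{S1}. The part of the Duhamel term above frequency $n$ is $O(n^{-c})$ in $\cH$. This upgrades continuous dependence from $\cX$ to $\cH$. It also gives \eqref{high}, after summing over time intervals and using the decay of the free flow. The energy identity follows by regularization, as in \cite{GV1}.
\end{proof}

\section{Dynamics of $K$-solitary waves}

\subsection{Modulation of the center}
Suppose that $\vec u$ is close to $(S,0)$ for some well separated centers $z^0$. The implicit function theorem gives unique centers $z$ near $z^0$ that satisfy \eqref{orth}, and
\begin{equation}\label{mod}
|z-z^0|\lesssim\|\vec u-(S,0)|_{z^0}\|_{\cH}.
\end{equation}
Along a solution, $z$ is $C^1$ in time. See \cite[Lemmas 3.1 and 3.2]{I2}; the argument does not use $p>2$.

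In this section, we assume that \eqref{orth} holds and that $\|\ve\|_{\cH}+D^{-1}\leq\delta$, with $\delta$ small. The symbol $o(1)$ denotes a quantity that tends to zero with $\delta$. The equation becomes
\begin{equation}\label{sys}
\partial_t\ep=\eta+\sum_k\dot z_k\cdot\nabla Q_k,\qquad \partial_t\eta=(\Delta-1)\ep-2\alpha\eta+f(S+\ep)-\sum_kf(Q_k).
\end{equation}

\begin{lemma}\label{center}
We have $\dot z=-\nabla W(z)+\cR(z,\ve)$, where
\[
|\cR|+|\partial_z\cR|\lesssim\lambda^2+\|\ve\|_{\cH}^2,\qquad |\partial_{\ve}\cR[\vec w]|\lesssim(\lambda+\|\ve\|_{\cH})\|\vec w\|_{\cX}.
\]
In particular, $|\dot z|\lesssim\cF(D)+\|\ve\|_{\cH}^2$.
\end{lemma}

\begin{proof}
Differentiate \eqref{orth}, and use $(1-\Delta)\nabla Q_k=f'(Q_k)\nabla Q_k$ and $\sum_{j\neq k}\la Q_j,\nabla f(Q_k)\ra=c_1\nabla_{z_k}W$. This gives
\[
(c_1+B)\dot z=-c_1\nabla W-R(z,\ep),\qquad R=(R_1,\dots,R_K).
\]
The matrix $B$ is built from the numbers $2\alpha\la\partial_iQ_j,\partial_lQ_k\ra$, $j\neq k$, and $\la\eta+2\alpha\ep,\partial_i\partial_lQ_k\ra$. Thus $|B|+|\partial_zB|\lesssim\lambda+\|\ve\|_{\cX}$ and $|\partial_{\ve}B[\vec w]|\lesssim\|\vec w\|_{\cX}$. Now $\cR=(c_1+B)^{-1}(B\nabla W-R)$, and $\partial_vR_k[w]=\la(f'(u)-f'(Q_k))\nabla Q_k,w\ra$. The lemma follows from \eqref{lin} and \eqref{Rk}.
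\end{proof}

\subsection{Spectral decomposition and a linear estimate}
Put $\nu^\pm=-\alpha\pm\sqrt{\alpha^2+\nu_0^2}$ and $a_k^\pm(\vec w)=\la w_2-\nu^\mp w_1,\phi_k\ra$. For a function $h\geq0$ on $[0,T]$, write
\[
h^*(t)=\sup_{0\leq s\leq T}e^{-\gamma|t-s|}h(s).
\]
Note that $h^{**}=h^*$.

\begin{lemma}\label{linear}
Let $\gamma>0$ be small. Suppose that $D^{-1}$, $|\dot z|$ and $\sup_J\|U\|_{(L^\infty+L^m)(J\times\R^d)}$ are small enough on $[0,T]$. Let $\vec w\in C([0,T];\cH)$ solve
\[
\partial_tw_1=w_2+g_1,\qquad \partial_tw_2=-L_zw_1-2\alpha w_2+Uw_1+g_2,
\]
and put $n=\|\vec g\|_{\cX}+\sum_k|\la w_2+2\alpha w_1,\nabla Q_k\ra|$. Then, uniformly in $T$,
\[
\|\vec w\|_{\cX}^*(t)\lesssim e^{-\gamma t}\|\vec w(0)\|_{\cX}+e^{-\gamma(T-t)}|a^+(\vec w(T))|+n^*(t).
\]
\end{lemma}

\begin{proof}
We first treat $\gamma=0$. Let $\|\vec w\|_\circ$ be the supremum over $J$ of the left side of \eqref{S1}, and put
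\[
M=\|\vec w(0)\|_{\cX}+|a^+(\vec w(T))|+\sup n+\sup_J\|Uw_1\|_{L^1H^{-1/2}+L^{\ell'}_{t,x}}.
\]
Let $\vec v$ solve the free damped system with data $\vec w(0)$ and forcing $(g_1,Uw_1+g_2)$. By \eqref{S1} and exponential decay, $\|\vec v\|_\circ\lesssim M$. The difference $\vec y=\vec w-\vec v$ has zero data and solves
\[
\partial_ty_1=y_2,\qquad \partial_ty_2=-L_zy_1-2\alpha y_2+Vv_1.
\]
Hence $\vec y\in C([0,T];\cH)$. Put $Y=\sup\|\vec y\|_{\cH}$ and $M'=M+o(1)Y$. Direct differentiation gives
\[
\Big|\Big(\frac d{dt}-\nu^\pm\Big)a_k^\pm(\vec y)\Big|+\Big|\Big(\frac d{dt}+2\alpha\Big)\la y_2,\nabla Q_k\ra\Big|\lesssim M'.
\]
Integrate the equation for $a^+$ backward from $T$, and the others forward from $0$. Since also $|\la y_2+2\alpha y_1,\nabla Q_k\ra|\lesssim M$, we obtain $|\la y_1,\phi_k\ra|+|\la y_1,\nabla Q_k\ra|\lesssim M'$.

The functional $\cE=\la L_zy_1,y_1\ra+\|y_2+\alpha y_1\|_{L^2}^2+\alpha^2\|y_1\|_{L^2}^2$ satisfies
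\[
\dot\cE=-2\alpha\big(\la L_zy_1,y_1\ra+\|y_2\|_{L^2}^2\big)+O(M'Y).
\]
By \eqref{coer}, we have $\|\vec y\|_{\cH}^2\lesssim\cE+CM'^2$ and $\dot\cE+c\cE\lesssim M'^2+M'Y$. Therefore $Y\lesssim M$. As $H^1\subset L^\ell$, we get $\|\vec w\|_\circ\lesssim M$. The last term of $M$ is $o(1)\|\vec w\|_\circ$ and can be absorbed.

For $\gamma>0$, apply this result to $s\mapsto e^{-\gamma|t-s|}\vec w(s)$. The weight adds a forcing term equal to $\pm\gamma$ times this function, which is absorbed if $\gamma$ is small.
\end{proof}

We shall apply the lemma with $U$ an average of potentials $f'(S+v)-V$, where $\sup_t\|v\|_{L^2}\lesssim\delta$ and $\|v\|_{L^{\ell_1}(J\times\R^d)}\lesssim1$. Such potentials are $o(1)$ in $L^\infty+L^m$. Indeed, $\|f'(S)-V\|_{L^\infty}=o(1)$. Choose $b\geq p-1$ with $2\leq bm<\ell_1$. For every $\mu>0$ we have $|f'(S+v)-f'(S)|\leq\mu+C_\mu|v|^b$, and $\|v\|_{L^{bm}(J\times\R^d)}=o(1)$ by interpolation.

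\subsection{Energy estimates}
Write $a^+=a^+(\ve)\in\R^K$, and abbreviate $\rho(D(t))$ to $\rho$.

\begin{lemma}\label{apriori}
If $\gamma$ and $\delta$ are small, then on $[0,T]$
\begin{gather}
\|\ve(t)\|_{\cH}\leq C_0\big(e^{-\gamma t}\|\ve(0)\|_{\cH}+e^{-\gamma(T-t)}|a^+(T)|+\rho(D(t))\big),\label{ap1}\\
|\dot a^+-\nu^+a^+|\lesssim\rho+\|\ve\|_{\cH}^2.\label{ap2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\beta(t)$ be the bracket in \eqref{ap1}. Since $|\dot z|=o(1)$, we have $\beta^*\lesssim\beta$. The system \eqref{sys} has the form of Lemma \ref{linear}, with $U=\int_0^1f'(S+s\ep)\,ds-V$, $g_2=N$ and $n\lesssim\rho+\|\ve\|_{\cH}^2$. Hence
\begin{equation}\label{L2}
\|\ep\|_{L^2}^*\lesssim\beta+\delta\|\ve\|_{\cH}^*.
\end{equation}
A Taylor expansion gives
\begin{equation}\label{Eexp}
E(\vec u)-E(S,0)=\tfrac12\|\ve\|_{\cH}^2-\la N,\ep\ra+O\big(\|\ep\|_{L^2}^2+\|\ep\|_{H^1}^{p+1}\big).
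\end{equation}
Put $\cE=E(\vec u)-E(S,0)+\alpha\la\ep,\eta\ra+\alpha^2\|\ep\|_{L^2}^2$. We use \eqref{energy}, \eqref{sys} and $\frac d{dt}E(S,0)=\sum_k\dot z_k\cdot\la N,\nabla Q_k\ra$ to find
\[
\dot\cE=-\alpha\|\ve\|_{\cH}^2+O\big((\rho+|\dot z|)\|\ve\|_{\cH}+\rho|\dot z|+\|\ep\|_{L^2}^2+\|\ep\|_{H^1}^{p+1}\big).
\]
Thus $\dot\cE+c\cE\lesssim\rho^2+\|\ep\|_{L^2}^2$. If $2\gamma<c$, Gronwall's inequality and \eqref{Eexp} give $\|\ve\|_{\cH}^*\lesssim\beta+\|\ep\|_{L^2}^*$. With \eqref{L2}, this proves \eqref{ap1}.

Finally,
\[
\dot a_k^+-\nu^+a_k^+=\la N+f(S+\ep)-f(S)-f'(Q_k)\ep,\ \phi_k\ra+O(|\dot z|).
\]
So \eqref{ap2} follows from \eqref{N} and \eqref{lin}.
\end{proof}

Call a solution on $[0,\infty)$ \emph{tame}, with constant $\Lambda$, if \eqref{orth} holds, $\|\ve\|_{\cH}\leq\Lambda\rho(D)$ for all $t\geq0$, and $\inf D$ is large in terms of $\Lambda$. Every $K$-solitary wave is tame with $\Lambda=2C_0$ after a time translation. To see this, let $T\to\infty$ in \eqref{ap1}, and note that $\rho(D(t))\geq e^{-\gamma t/2}\rho(D(0))$.

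For a tame solution we write $\cR(t)=\dot z+\nabla W(z)$. It is $O(\lambda^2)$.

\subsection{Comparison of two solutions}

\begin{lemma}\label{compare}
Let $u$ and $\tilde u$ be tame, with the same signs and the same constant $\Lambda$. Put $\zeta=z-\tilde z$ and $\vec w=(\ep-\tilde\ep,\eta-\tilde\eta)$, and let $\lambda=e^{-\theta\min(D,\tilde D)/2}$. For all $t\geq0$,
\[
\|\vec w\|_{\cX}\lesssim_\Lambda\lambda\big(|\zeta|+e^{-\gamma t/2}\big),\qquad |\cR-\tilde\cR|\lesssim_\Lambda\lambda^2\big(|\zeta|+e^{-\gamma t/2}\big).
\]
\end{lemma}

The two solutions are not assumed to stay close to each other.

\begin{proof}
By Lemma \ref{center},
\begin{equation}\label{dR}
|\cR-\tilde\cR|\lesssim\lambda^2|\zeta|+\lambda\|\vec w\|_{\cX},\qquad |\dot\zeta|\lesssim\lambda|\zeta|+\lambda\|\vec w\|_{\cX}.
\end{equation}
Here we use the mean value theorem if $|\zeta|\leq1$, and we estimate each term separately otherwise.

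The function $\vec w$ solves the system of Lemma \ref{linear} with
\begin{gather*}
U=\int_0^1f'(S+\tilde\ep+sw_1)\,ds-V,\qquad g_1=\sum_k\big(\dot z_k\cdot\nabla Q_k-\dot{\tilde z}_k\cdot\nabla\tilde Q_k\big),\\
g_2=\Gamma(z)-\Gamma(\tilde z),\qquad \Gamma(z)=f(S+\tilde\ep)-f(\tilde\ep)-\sum_kf(Q_k).
\end{gather*}
We have $\partial_{z_k}\Gamma=-(f'(S+\tilde\ep)-f'(Q_k))\nabla Q_k$. So \eqref{lin} gives $\|g_2\|_{H^{-1/2}}\lesssim\lambda|\zeta|$ if $|\zeta|\leq1$. If $|\zeta|>1$, the same bound follows from \eqref{N}, \eqref{big} and
\[
|g_2|\lesssim|N|+|\tilde N|+|\tilde\ep|+|\tilde\ep|^{p-1}1_{|\tilde\ep|>1}.
\]
Moreover, $\|g_1\|_{H^{1/2}}\lesssim|\dot\zeta|+\lambda|\zeta|$, and by \eqref{orth},
\[
|\la w_2+2\alpha w_1,\nabla Q_k\ra|=|\la\tilde\eta+2\alpha\tilde\ep,\nabla Q_k-\nabla\tilde Q_k\ra|\lesssim\lambda|\zeta|.
\]
Put $Z=\lambda|\zeta|$. Lemma \ref{linear}, with $T\to\infty$, gives after absorption
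\[
\|\vec w\|_{\cX}^*(t)\lesssim e^{-\gamma t}\lambda(0)+Z^*(t).
\]
On the other hand, \eqref{dR} gives $|\dot Z|\leq\frac\gamma2Z+o(1)\|\vec w\|_{\cX}$. Integrating from $t$ in both directions, we get
\[
Z^*(t)\lesssim Z(t)+o(1)\|\vec w\|_{\cX}^*(t).
\]
Since $\lambda(0)\leq e^{\gamma t/2}\lambda(t)$, the first estimate follows. The second is then given by \eqref{dR}.
\end{proof}

From now on, $\gamma$ and $\kappa$ denote small positive constants, depending only on $d,p,\alpha,K$, which may decrease from line to line.

Let $\psi$ be an affine function on $\R^d$, and put $x=(\psi(z_k))_{k}\in\R^K$. Compare a tame solution with its reflection in the hyperplane $\psi=0$. The vectors $\cR_k$ are reflected too, so Lemma \ref{compare} gives
\begin{equation}\label{reflect}
|\cR_k\cdot\nabla\psi|\lesssim\lambda^2\big(|x|+|\nabla\psi|e^{-\gamma t}\big).
\end{equation}

\section{Global dynamics of the centers}

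In this section, $\vec u$ is a tame $K$-solitary wave with $K\geq3$, and $t$ is large.

\subsection{The cooperative structure}
The energy decreases to $KE(Q,0)$. So \eqref{ES}, \eqref{Eexp} and Lemma \ref{center} give
\begin{equation}\label{W}
-C\lambda^2\leq W\lesssim\cF(D),\qquad \dot W\leq-\tfrac12|\nabla W|^2+C\lambda^4,\qquad |\dot z|\lesssim\cF(D).
\end{equation}
The lower bound on $W$ has the following consequence:
\begin{equation}\label{opp}
\text{some pair with opposite signs has }r_{jk}\leq D+C.
\end{equation}
In particular, both signs occur.

Put $w_{jk}=\cF(r_{jk})/r_{jk}>0$. Let $A$ be the symmetric $K\times K$ matrix with zero row sums and with $A_{jk}=\sigma_j\sigma_kw_{jk}$ for $j\neq k$. Then $-\nabla W=Az$. For an affine function $\psi$, the vector $x=(\psi(z_k))_k$ therefore satisfies
\begin{equation}\label{xeq}
\dot x_k=(Ax)_k+\cR_k\cdot\nabla\psi.
\end{equation}
Let $\mu=\min_k\sigma_kx_k$. Thus $\mu>0$ means that $\psi$ separates the two signs. In that case, at a minimizing index $k$,
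\[
\sigma_k(Ax)_k=\sum_{j\neq k}w_{jk}(\sigma_jx_j-\sigma_j\sigma_k\mu)\geq0.
\]
Hence we have the maximum principle
\begin{equation}\label{maxp}
\dot\mu\geq-\max_k|\cR_k\cdot\nabla\psi|\quad\text{a.e. on }\{\mu>0\}.
\end{equation}

\begin{lemma}\label{nosep}
There is no affine function $\psi$ with $\liminf_{t\to\infty}\mu(t)>0$.
\end{lemma}

\begin{proof}
Suppose that $\mu\geq c>0$ on $[t_0,\infty)$. Put
\[
M(t)=\int_{t_0}^tA,\qquad s(t)=\int_{t_0}^t\frac{\cF(D)}D,\qquad I=\frac1K\sum_{j<k}r_{jk}^2\geq\frac{K-1}2D^2.
\]
The integrals over $[t_0,t]$ of $\lambda^2$ and of $\cF(D)D^{-2}$ are $o(s)+O(1)$.

We first bound the eigenvalues of $M$ from above. For a unit vector $v\in\R^K$, \eqref{xeq} gives
\[
\frac d{dt}\sum_kv_k^2\log|x_k|=\la Av,v\ra+\sum_{j<k}A_{jk}x_jx_k\Big(\frac{v_j}{x_j}-\frac{v_k}{x_k}\Big)^2+O(\lambda^2).
\]
Every product $A_{jk}x_jx_k$ is positive. Also $|x_k|\lesssim\sqrt I$, because the $x_k$ take both signs. Hence, uniformly in $v$,
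\begin{equation}\label{upper}
\la Mv,v\ra\leq\tfrac12\log I+o(s)+O(1).
\end{equation}
For $\sigma=(\sigma_k)_k$, \eqref{opp} gives
\[
\la A\sigma,\sigma\ra=4\sum_{j<k,\ \sigma_j\neq\sigma_k}w_{jk}\gtrsim\dot s.
\]
So \eqref{upper} implies $s\lesssim\log I$. All the error terms above are therefore $o(\log I)$.

Next we bound the trace of $M$ from below. By \eqref{Fas}, for $r\geq D$,
\[
r\cF(r)=D\cG(r)+O(\cF(D)),\qquad \frac{\cF(r)}r=\frac{\cG(r)}D+O\Big(\frac{\cF(D)}{D^2}\Big).
\]
We insert these in
\[
\tr A=-2\sum_{j<k}\sigma_j\sigma_k\frac{\cF(r_{jk})}{r_{jk}},\qquad \dot I=-2\sum_{j<k}\sigma_j\sigma_kr_{jk}\cF(r_{jk})+O(\sqrt I\lambda^2).
\]
Using $W\geq-C\lambda^2$, we obtain
\[
\tr A-\frac{K-1}2\frac{\dot I}I=\frac{2W}D\Big(1-\frac{(K-1)D^2}{2I}\Big)+O\Big(\frac{\cF(D)}{D^2}\Big)\geq-C\frac{\cF(D)}{D^2}.
\]
Thus $\tr M\geq(\frac{K-1}2-o(1))\log I$.

The matrix $M$ annihilates $(1,\dots,1)$, and by \eqref{upper} its other $K-1$ eigenvalues are at most $(\frac12+o(1))\log I$. So they all equal $(\frac12+o(1))\log I$. Consequently, $2M/\log I$ converges to the orthogonal projection onto $(1,\dots,1)^\perp$, whose off-diagonal entries are $-1/K$. But since $K\geq3$, two solitons $j\neq k$ have the same sign, and then $M_{jk}\geq0$. This is a contradiction.
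\end{proof}

\subsection{Proof of Theorem \ref{hull} (1)}
Take $\kappa=(\theta-1)/7$. Let $t_0$ be large, and put $D_0=D(t_0)$ and $g=e^{-\kappa D_0}$. Suppose that the two convex hulls are at distance at least $4g$ at time $t_0$. Then there is $\psi$ with $|\nabla\psi|=1$ and $\mu(t_0)\geq2g$. Let $[t_0,t_1)$ be the maximal interval on which $\mu>g$ and $D>D_0/2$. On this interval, \eqref{opp} gives
\[
|\nabla W|\gtrsim\la Ax,\sigma\ra=2\sum_{j<k,\ \sigma_j\neq\sigma_k}w_{jk}|x_j-x_k|\gtrsim\frac{g\cF(D)}D.
\]
The right side is much larger than $\lambda^2$. So by \eqref{W},
\begin{equation}\label{Wdrop}
\dot W\leq-cg^2\cF(D)^2D^{-2}\quad\text{on }[t_0,t_1).
\end{equation}

Suppose that $t_1<\infty$ and $D(t_1)=D_1:=D_0/2$. Since $|\dot D|\lesssim\cF(D)$, we have $D\leq D_1+1$ during a time $c/\cF(D_1)$ before $t_1$. Thus
\[
W(t_0)-W(t_1)\gtrsim e^{-4\kappa D_1}\cF(D_1)D_1^{-2}.
\]
But \eqref{W} bounds the left side by $C(\cF(2D_1)+e^{-\theta D_1})\lesssim e^{-(1+7\kappa)D_1}$. This is impossible for large $D_0$.

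Next, $W$ is monotone on $[t_0,t_1)$, and $|W|\lesssim\cF(n)$ whenever $n\leq D<n+1$. By \eqref{Wdrop}, the set of such times has measure $O(n^2g^{-2}\cF(n)^{-1})$. Therefore
\[
\int_{t_0}^{t_1}\lambda^2\,dt\lesssim g^{-2}\sum_{n\geq D_1-1}\frac{n^2e^{-\theta n}}{\cF(n)}\lesssim D_0^Cg^{3/2}=o(g).
\]
By \eqref{maxp}, $\mu\geq\frac32g$ on $[t_0,t_1)$. Hence $t_1=\infty$, which contradicts Lemma \ref{nosep}. \qed

\subsection{The distance between the solitons for $K\leq5$}
Condition \eqref{loglaw} is equivalent to $\cF(D)\lesssim t^{-1}$.

\begin{lemma}\label{five}
If $K\leq5$, then \eqref{loglaw} holds.
\end{lemma}

\begin{proof}
We claim that $|\nabla W(z)|\gtrsim\cF(D)$ for all configurations with large $D$. Otherwise, take a sequence with $D\to\infty$ along which $|\nabla W|/\cF(D)\to0$ and $\cF(r_{jk})/\cF(D)\to f_{jk}$. Call $\{j,k\}$ an edge if $f_{jk}>0$, and restrict to a connected component that contains an edge.

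After a translation and an extraction, $z_k/D\to y_k$ on this component. We have $|y_j-y_k|\geq1$, with equality on the edges. Let $\Omega\neq0$ be the symmetric matrix with zero row sums and off-diagonal entries $\sigma_j\sigma_kf_{jk}$. Then $\Omega y=0$, and
\[
\tr\Omega=-2\sum_{j<k}\Omega_{jk}|y_j-y_k|^2=2\la\Omega y,y\ra=0.
\]
So $\Omega$ has rank at least two, and its kernel has dimension at most three. The kernel contains $(1,\dots,1)$ and every coordinate of $y$. Hence the points $y_k$ lie in a plane.

At an extreme point of their convex hull, one or two edges cannot be in equilibrium. So there are at least three, and their mutual angles are at least $\pi/3$. The hull is therefore a polygon whose angles are all at least $2\pi/3$. Such a polygon has at least six vertices, which proves the claim.

Now \eqref{W} gives $\dot W\leq-c\cF(D)^2$, and $W\to0$. Since $D$ changes by at most one during a time $c/\cF(D(t))$, integration gives $W\gtrsim\cF(D)$. Thus $W\sim\cF(D)$ and $\dot W\leq-cW^2$. It follows that $\cF(D)\lesssim t^{-1}$.
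\end{proof}

\subsection{Proof of Theorem \ref{hull} (2)}
We may assume $d\geq K-1$. By Lemma \ref{five}, we may also assume \eqref{loglaw}. Then $|A|\lesssim(t\log t)^{-1}$ and $\lambda^2\lesssim t^{-1-\kappa}$. Let $h(t)$ be the minimum of $\max_k\dist(z_k(t),\Pi)$ over the affine subspaces $\Pi$ of dimension $K-2$.

Suppose that $h(t_0)>e^{-\gamma t_0}$ for some large $t_0$. The points $z_k(t_0)$ are then affinely independent, and each is at distance at least $h(t_0)$ from the span of the others. Using barycentric coordinates, we find an affine function with
\[
\psi(z_k(t_0))=\sigma_k,\qquad |\nabla\psi|\leq Ke^{\gamma t_0}.
\]
By \eqref{reflect}, $|\cR_k\cdot\nabla\psi|\lesssim t^{-1-\kappa}(|x|+1)$ for $t\geq t_0$. Then \eqref{xeq} gives $|x|\lesssim(\log t)^C$, uniformly in $t_0$. By \eqref{maxp},
\[
\mu(t)\geq1-C\int_{t_0}^\infty s^{-1-\kappa}(\log s)^Cds\geq\tfrac12\qquad(t\geq t_0).
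\]
This contradicts Lemma \ref{nosep}. Hence $h(t)\leq e^{-\gamma t}$ for large $t$.

Let $\Pi_T$ be a minimizing subspace at time $T$, and let $\psi$ vanish on $\Pi_T$, with $|\nabla\psi|=1$. By \eqref{xeq} and \eqref{reflect}, we have $|\dot x|\leq\frac\gamma2|x|+Ce^{-\gamma t}$ for $t\geq t_*$, where $t_*$ does not depend on $T$. Also $|x(T)|\lesssim e^{-\gamma T}$. Integrating backward, we get $\dist(z_k(t),\Pi_T)\lesssim e^{-\gamma t}$ on $[t_*,T]$. A limit of the $\Pi_T$ along a sequence $T\to\infty$ is the required subspace. \qed

\section{Long-time behavior of 3-solitary waves}

\subsection{Motion along the line}
Let $\vec u$ be a tame 3-solitary wave, labeled so that $\sigma_1=\sigma_3=-\sigma_2$. By Theorem \ref{hull}, after an isometry and a time translation,
\[
z_k=x_ke_1+O(e^{-\gamma t}),\qquad x_1<x_2<x_3.
\]
Define $\bar x,r,b$ by
\[
x_1=\bar x-r+b,\qquad x_2=\bar x-2b,\qquad x_3=\bar x+r+b.
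\]
The two gaps are $r-3b$ and $r+3b$. Lemma \ref{center} gives
\begin{equation}\label{ode}
\begin{aligned}
\dot{\bar x}&=R_{\bar x},\\
\dot r&=\tfrac12\big(\cF(r+3b)+\cF(r-3b)\big)+R_r,\\
\dot b&=\tfrac12\big(\cF(r+3b)-\cF(r-3b)\big)+R_b.
\end{aligned}
\end{equation}
Here $R_{\bar x},R_r,R_b$ are the corresponding combinations of the $\cR_k\cdot e_1$, up to $O(\lambda^2e^{-\gamma t})$, and $R_r$ also contains the term $-\cF(2r)$. All three are $O(\lambda^2)$.

Fix $t_0$. Compare $u$ with its reflection in the hyperplane orthogonal to $e_1$ through $\bar x(t_0)e_1$, with the labels $1$ and $3$ exchanged. At time $t_0$, the centers differ by $O(|b|+e^{-\gamma t_0})$, while $\cR_2\cdot e_1$ and $(\cR_1+\cR_3)\cdot e_1$ change sign. Lemma \ref{compare} therefore gives, at every time,
\begin{equation}\label{odd}
|R_{\bar x}|+|R_b|\lesssim\lambda^2\big(|b|+e^{-\gamma t}\big).
\end{equation}

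When $|b|\leq2$, \eqref{ode} and the bound $O(\lambda^2)$ alone give
\begin{equation}\label{mono}
\dot r\sim\cF(r),\qquad \frac d{dt}|b|\leq\cF(r)\big(-c|b|+Ce^{-\kappa r}\big).
\end{equation}
When $|b|\geq1$, we have $\frac d{dt}|b|\leq-c\cF(D)$. Now $\int^\infty\cF(D)\,dt=\infty$, because $|\dot D|\lesssim\cF(D)$ and $D\to\infty$. So $|b|\leq1$ at arbitrarily large times, and we can take one of them as the origin.

\begin{lemma}\label{param}
Suppose that \eqref{ode} and \eqref{odd} hold on $[0,\infty)$, that $|b(0)|\leq1$, and that $r_0=r(0)$ is large. Then $B=b/\cF(r)^3$ has a limit $a$, and
\begin{equation}\label{aest}
|B-a|\lesssim\cF(r_0)^{-3}e^{-\kappa(r-r_0)},\qquad \cF(r_0)^3a=e^{O(1)}b(0)+O(e^{-\kappa r_0}).
\end{equation}
Moreover, as $t\to\infty$, we have $t\cF(r)\to1$, the function $r$ has the expansion \eqref{rstar}, and
\[
b=(a+o(1))t^{-3},\qquad \bar x=\bar x_\infty+o(t^{-3})
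\]
for some $\bar x_\infty\in\R$.
\end{lemma}

\begin{proof}
By \eqref{mono}, $|b|$ stays below $2$, we can use $r$ as the time variable, and $|b|\lesssim e^{-\kappa(r-r_0)}$. Therefore
\begin{align*}
\dot r&=\cF(r)\big(1+O(e^{-\kappa(r-r_0)})\big),\\
\dot b&=3\cF'(r)b+\cF(r)\,O\big(e^{-\kappa(r-r_0)}|b|+e^{-\kappa r}e^{-\gamma t}\big).
\end{align*}
Since $\dot r$ is small, $e^{-\gamma t}\cF(r)^{-3}\leq\cF(r_0)^{-3}$. It follows that
\[
\frac{dB}{dr}=O(e^{-\kappa(r-r_0)})B+O\big(e^{-\kappa r}\cF(r_0)^{-3}\big).
\]
Variation of constants gives \eqref{aest}.

The equation for $r$ gives
\begin{equation}\label{Phi}
\int_{r_0}^{r(t)}\frac{ds}{\cF(s)}=t+O(t^{1-\kappa}).
\end{equation}
By \eqref{Fas}, the left side is $\cF(r)^{-1}(1+O(r^{-1}))$. This gives $t\cF(r)\to1$ and \eqref{rstar}, with $c_0=\log c_2$. Finally, $\dot{\bar x}=O(t^{-4-\kappa})$ by \eqref{odd}.
\end{proof}

\subsection{Uniqueness}

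\begin{lemma}\label{unique}
Let $u,\tilde u$ be two 3-solitary waves as above, with the same signs and the same $\bar x_\infty$. There is $\tau\in\R$ such that $r(t)-\tilde r(t+\tau)=o(t^{-3})$. If in addition $a=\tilde a$, then
\[
\|\vec u(t)-\vec{\tilde u}(t+\tau)\|_{\cH}=O(e^{-\gamma t}).
\]
\end{lemma}

\begin{proof}
Let $\delta\bar x,\delta r,\delta b$ be the differences of the coordinates. Put $y=|\delta\bar x|+|\delta r|+|\delta b|$ and $\chi=\cF(r)\sim t^{-1}$. By \eqref{Phi} and Lemma \ref{param},
\[
\delta r=O(t^{-\kappa}),\qquad |\delta\bar x|+|b|+|\tilde b|=O(t^{-3}),\qquad \dot\chi/\chi=\cF'(r)+O(t^{-1-\kappa}).
\]
Subtract the two systems \eqref{ode}. Up to $O(t^{-1-\kappa})$, the Jacobian of the main terms in $(r,b)$ is diagonal, with entries $\cF'(r)$ and $3\cF'(r)$. Lemma \ref{compare} controls the remainders. We obtain
\begin{equation}\label{diff}
\Big|\frac d{dt}\delta\bar x\Big|+\chi\Big|\frac d{dt}\frac{\delta r}\chi\Big|+\chi^3\Big|\frac d{dt}\frac{\delta b}{\chi^3}\Big|\lesssim t^{-1-\kappa}\big(y+e^{-\gamma t}\big).
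\end{equation}
In particular,
\[
\Big|\frac d{dt}\frac{\delta r}\chi\Big|\lesssim t^{-1-\kappa}\Big|\frac{\delta r}\chi\Big|+t^{-3-\kappa},
\]
so $\delta r/\chi$ has a limit $\tau$. Now $\tilde r(t+\tau)=\tilde r(t)+(\tau+o(1))t^{-1}$. After replacing $\tilde u$ by $\tilde u(\cdot+\tau)$, which changes neither $\tilde a$ nor $\bar x_\infty$, the limit is zero. Integrating the last inequality from infinity, we get $\delta r=O(t^{-3-\kappa})$.

If $a=\tilde a$, then $y=o(t^{-3})$, and all three terms of \eqref{diff} can be integrated from infinity. This gives
\[
t^3y(t)\lesssim\int_t^\infty s^{-1-\kappa}s^3\big(y(s)+e^{-\gamma s}\big)\,ds.
\]
Take the supremum over $[t,\infty)$ and absorb the term in $y$. We find $y=O(e^{-\gamma t})$, after decreasing $\gamma$. Lemma \ref{compare} then gives $\|\vec u-\vec{\tilde u}\|_{\cX}\lesssim e^{-\gamma t}$. Finally, \eqref{high} gives
\[
\|\vec u-\vec{\tilde u}\|_{\cH}\lesssim n^{1/2}e^{-\gamma t}+e^{-ct}+n^{-c},
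\]
and we choose $n=e^{\gamma t}$.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{exist}
For every $a_0\in\R$, there is a 3-solitary wave that is axially symmetric about $\R e_1$ and has $a=a_0$.
\end{lemma}

\begin{proof}
We choose large constants $\Lambda_1$, $\Lambda_2$ and $r_0$, in this order. Let
\[
\mathcal C=\{(\beta,\xi)\in\R\times\R^3:\ |\beta|\leq1,\ |\xi|\leq1\}.
\]
For $(\beta,\xi)\in\mathcal C$, place three alternating solitons on $\R e_1$ with $(\bar x,r,b)=(0,r_0,\beta)$. Take the data $(S,\eta_0)$, where $\eta_0$ is the linear combination of the $\phi_k$ and the $\partial_1Q_k$ such that
\[
\la\eta_0,\partial_1Q_k\ra=0,\qquad \la\eta_0,\phi_k\ra=\Lambda_1\rho(r_0)\xi_k.
\]
The Gram matrix is almost diagonal, so $\eta_0$ exists and $\|\eta_0\|_{L^2}\lesssim\Lambda_1\rho(r_0)$. The solution is axially symmetric, \eqref{orth} holds at $t=0$, and the centers stay on the axis.

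Consider the bootstrap conditions
\[
|b|\leq2,\qquad r\geq r_0-1,\qquad \|\ve\|_{\cH}\leq\Lambda_2\rho(r),\qquad |a^+|\leq\Lambda_1\rho(r).
\]
As long as they hold, \eqref{mono} improves the first two. Also \eqref{ap1} gives $\|\ve\|_{\cH}\lesssim\Lambda_1\rho(r)$, which improves the third. So the conditions hold up to the first time $T=T(\beta,\xi)\in[0,\infty]$ at which $|a^+|=\Lambda_1\rho(r)$. If $T<\infty$, then \eqref{ap2} gives at that time
\[
\frac d{dt}\frac{|a^+|}{\rho(r)}\geq\nu^+\Lambda_1-C>0.
\]
Hence $T$ is continuous on $\mathcal C$, and $T=0$ when $|\xi|=1$. The map $X=e^{-T}a^+(T)$, extended by zero where $T=\infty$, is continuous. Its zero set is the compact set $\Sigma=\{T=\infty\}$.

On $\Sigma$, the solutions are tame 3-solitary waves with uniform constants, and $r(t)\to\infty$ uniformly. By \eqref{aest}, $a$ is a uniform limit of continuous functions on $\Sigma$, so it is continuous. If $r_0$ is large in terms of $a_0$, then \eqref{aest} also gives $\pm(a-a_0)>0$ on $\Sigma\cap\{\beta=\pm1\}$.

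Extend $a-a_0$ continuously to $\mathcal C$ and add a large multiple of $\beta\dist(\cdot,\Sigma)$. We obtain a continuous extension $Y$ with $\pm Y>0$ on $\{\beta=\pm1\}$. (If $\Sigma$ is empty, take $Y=\beta$.) The vector field $(Y,X)$ points strictly outward on each face of the convex set $\mathcal C$. By Brouwer's theorem it has a zero. This zero lies in $\Sigma$ and has $a=a_0$.
\end{proof}

\subsection{The size of the remainder}

\begin{lemma}\label{sharp}
A 3-solitary wave satisfies $\|\ve\|_{\cH}\sim\rho(D)$ for large $t$.
\end{lemma}

\begin{proof}
The upper bound is tameness. For the lower bound, put $Z=N-2\alpha\sum_k\nabla_{z_k}W\cdot\nabla Q_k$. By \eqref{sys},
\[
\partial_t(\eta+2\alpha\ep)=Z+(\Delta-1)\ep+f(S+\ep)-f(S)+O_{L^2}(\lambda^2).
\]
Apply Lemma \ref{compare} to $u$ and $u(\cdot+s)$, for $0\leq s\leq1$. Since $\rho\gtrsim\cF(D)\sim t^{-1}$, it gives $\|\ve(t+s)-\ve(t)\|_{\cX}\lesssim\lambda t^{-1}=o(\rho)$. Also $\|Z(t+s)-Z(t)\|_{L^2}=o(\rho)$ by \eqref{N}. Integrating the equation over $[t,t+1]$, we get
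\[
\|Z(t)\|_{H^{-2}}\lesssim\|\ep(t)\|_{L^2}+o(\rho).
\]
We have $\|Z\|_{H^1}\lesssim\rho$ and $\|Z\|_{L^2}^3\leq\|Z\|_{H^{-2}}\|Z\|_{H^1}^2$. So it remains to prove $\|Z\|_{L^2}\gtrsim\rho$.

The bound on the first expression in \eqref{three}, with $v=0$, gives
\[
\la Z,Q_1\ra=-pc_1\cG(r_{12})+O(\lambda^2).
\]
As $r_{12}=D+o(1)$, we get $\|Z\|_{L^2}\gtrsim\cF(D)$.

Next consider the points $z_1+se_1+x'$ with $x'\perp e_1$, $|x'|^2\leq s$ and $1\leq s\leq D/2-C$, where $C$ is large. At these points $q_1\sim q(s)$ and $q_2\sim q(D-s)$, and the ratios $q_2/q_1$ and $q_3/q_2$ are small. Hence $|N|\sim q(s)^{p-1}q(D-s)$ there. Integrating, we get $\|N\|_{L^2}\gtrsim\rho$, and so $\|Z\|_{L^2}\geq c\rho-C\cF(D)$. The two lower bounds together give $\|Z\|_{L^2}\gtrsim\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix one solution given by Lemma \ref{exist}, and let $r_*$ be its coordinate $r$. By Lemma \ref{param}, it satisfies \eqref{rstar} and $t\dot r_*\to1$.

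Given any 3-solitary wave, we normalize it by a change of sign and an isometry. Lemma \ref{param} and the first part of Lemma \ref{unique} then give \eqref{expansion}. The expansion determines the parameters once the labels are fixed, because $r_*(t+\tau)-r_*(t+\tau')=(\tau-\tau'+o(1))t^{-1}$. Exchanging the labels $1$ and $3$ replaces $(\omega,a)$ by $(-\omega,-a)$. This proves (1).

If two solutions have the same parameters, Lemma \ref{unique} shows that their difference is $O(e^{-\gamma t})$ in $\cH$. Conversely, if the difference is $O(e^{-\gamma t})$, the centers depend in a Lipschitz way on the solution, so they differ by $O(e^{-\gamma t})$ and the parameters agree. This proves (2).

Part (3) follows from Lemma \ref{exist} and the symmetries.

Finally, $q(D)\sim t^{-1}$ and $D\sim\log t$, so \eqref{rhoas} gives $\rho(D(t))\sim\varrho(t)$. Lemma \ref{sharp} then gives $\|\ve\|_{\cH}\sim\varrho$. By \eqref{mod}, $\|\ve\|_{\cH}$ is at most a constant times the remainder for any other choice of centers. This proves (4). \qed

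\end{document}
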